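\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hs}{\widehat{\sigma}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Group-like fusion of $\Z_p$-orbifold models]
{A short proof of the criterion for group-like fusion of $\Z_p$-orbifold
models of lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

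\begin{abstract}
Let $p$ be an odd prime, $L$ an even lattice obtained from copies of
$\sqrt{2}A_{p-1}$ by gluing with a code $\cC\times\cD$, and $\hs$ an order $p$
lift of a Coxeter element preserving $L$.
Abe, Lam and Yamada showed that $V_L^{\la\hs\ra}$ has group-like fusion exactly
when $\cC$ is self-dual. We derive this criterion, together with their formula
for the quantum dimensions of twisted modules, from one orthogonality relation
for the $S$-matrix of $V_L^{\la\hs\ra}$. No twisted module has to be
constructed or counted.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible modules of the vertex operator algebra (VOA) $V_L$ of a positive
definite even lattice $L$ are indexed by $L^\circ/L$, where $L^\circ$ is the dual
lattice. All of them are simple currents \cite{Dong93, DL93}; one says that $V_L$
has group-like fusion. This property may be lost in an orbifold model
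$W=V_L^{\la g\ra}$. The difficulty in deciding whether it survives comes from the
irreducible $W$-modules that occur in no $V_L$-module.

Abe, Lam and Yamada \cite{ALY} considered lattices $L_{\cC\times\cD}$ glued from
copies of $\sqrt2A_{p-1}$ by a $\Z_2$-code $\cC$ and a $\Z_p$-code $\cD$, with
$g$ a lift of a Coxeter element. They proved that the irreducible twisted modules
have quantum dimension $|\cC^\perp/\cC|^{1/2}$, and that $W$ has group-like
fusion if and only if $\cC=\cC^\perp$. In this paper, we give a short proof of
both theorems. We also recover their description of the fusion group.

Here is the idea. Let $g$ have prime order $p$, and suppose that it fixes $f$ of
the $a=|L^\circ/L|$ irreducible $V_L$-modules. Let $S$ be the $S$-matrix of $W$.
Restricting the modular transformation law of $V_L$ to $W$ gives
$S_{W,W}^2=1/(p^2a)$. If an irreducible $W$-module $X$ occurs in no
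$V_L$-module, then $X$ has multiplicity one in $V_L\boxtimes_W X$. When this
multiplicity is written in terms of $S$, only $pf$ terms are nonzero, and each
of them equals $pS_{X,W}^2$. Hence $(S_{X,W}/S_{W,W})^2=a/f$, and both theorems
follow.

We compare this with the earlier proofs. The one in \cite{ALY} constructs the
twisted modules, determines the radical of a commutator map, and finds the
asymptotics of a quotient of eta and theta functions. Lam \cite{Lam} extended
that method to all even lattices and all lifts of finite order; see \cite{BEKT}
for a detailed study in prime order. M\"oller \cite[Chapter~7]{Moller} obtained
group-like fusion for a class of lattice orbifolds from twisted modular
invariance and the properties of $S$. The quickest route we know combines three
theorems of orbifold theory: there are $f$ irreducible $g$-twisted modules
\cite{DLM}; the squares of their quantum dimensions add up to $a$ \cite{DRX};
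and every irreducible $W$-module lies in a twisted or untwisted module
\cite{DRX}. The categorical form of this route uses the braided $G$-crossed
category of twisted modules \cite{McRae} and the corresponding rank and
dimension formulas; see \cite[Sections~2 and~4]{GR}.

In those short deductions the work is done by the quoted theorems on twisted
sectors. The calculation in Section~\ref{Sect3} replaces all of them, and it
invokes neither twisted modular invariance nor the positivity of the conformal
weights of twisted modules. What we quote is the background shared by the
earlier proofs: the rationality and $C_2$-cofiniteness of $W$, the theorems of
Zhu and Huang, and the standard facts on restriction from $V_L$ to $W$.

We claim no new statements, and the individual devices are known. The charge
$\chi$ of Section~\ref{Sect3} and the vanishing of $S$ at fixed points of a
simple current are due to Schellekens and Yankielowicz \cite{SY}. The limit in
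Lemma~\ref{limit} is taken as in \cite[Lemma~4.2]{DJX}. The closest arguments
are those of \cite[Sections~4 and~5]{DRX}, \cite[Section~5]{EMS} and
\cite{Moller}, which also compare the $S$-matrices of a VOA and its orbifold.
The saving comes from choosing an orthogonality relation in which the sum runs
over the untwisted sector only.

Section~\ref{Sect2} states the results we quote and proves two standard lemmas.
Section~\ref{Sect3} contains the main argument, for any even lattice and any
automorphism of prime order. In Section~\ref{Sect4} we specialize to
$L_{\cC\times\cD}$.

\section{Preliminaries}\label{Sect2}

We write $\e(x)=e^{2\pi\sqrt{-1}x}$ and $q=\e(\tau)$, with $\tau$ in the upper
half plane. A VOA is \emph{strongly rational} if it is simple, rational,
$C_2$-cofinite, self-dual and of CFT type. Isomorphic modules are identified.

\subsection{Modular transformations and simple currents}\label{Sect2.1}

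Let $W$ be a strongly rational VOA of central charge $c$, and $\Irr(W)$ the set
of its irreducible modules. For $X\in\Irr(W)$, let $X'$ be the contragredient
module and $\rho(X)$ the lowest conformal weight. The numbers $c$ and $\rho(X)$
are rational \cite[Theorem~11.3]{DLM}. We call $X$ a \emph{simple current} if
the fusion product with $X$ permutes $\Irr(W)$. For a $W$-module $X$ and
$v\in W$ with zero mode $o(v)$, set
\[
Z_X(v,\tau)=\tr_X o(v)q^{L_0-c/24},\qquad Z_X(\tau)=Z_X(\1,\tau).
\]

\begin{theorem}\label{modular}
Let $W$ be strongly rational.
\begin{enumerate}
\item {\rm (\cite{Zhu})} The functions $Z_X(v,\tau)$, $X\in\Irr(W)$, are linearly
independent. There is a matrix $S$ such that
\[
Z_X(v,-1/\tau)=\tau^n\sum_{Y\in\Irr(W)}S_{X,Y}Z_Y(v,\tau)
\]
whenever $v$ has weight $n$ in Zhu's second grading. It satisfies $S=TSTST$,
where $T$ is diagonal with entries $T_X=\e(\rho(X)-c/24)$.
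\item {\rm (\cite{Huang})} $S$ is symmetric, and $S^2$ is the matrix of the
involution $X\mapsto X'$. For each $Y\in\Irr(W)$ we have $S_{W,Y}\neq0$, and
$X\mapsto S_{X,Y}/S_{W,Y}$ defines a homomorphism from the fusion ring to $\C$.
\end{enumerate}
\end{theorem}

Extend $S_{X,Y}$ additively in $X$ to all $W$-modules. Let $U$ be a $W$-module,
and write $[U:X]$ for the multiplicity in $U$ of $X\in\Irr(W)$. Part (2) and the
identity $S\cdot S^2\cdot S=1$ give
\begin{gather}
S_{U\boxtimes X,Y}\,S_{W,Y}=S_{U,Y}\,S_{X,Y},\label{verlinde}\\
[U:X]=\sum_{Y\in\Irr(W)}S_{U,Y}\,S_{X,Y'}.\label{orth}
\end{gather}
We denote by $\nu$ the ring homomorphism
\[
\nu(X)=S_{X,W}/S_{W,W}.
\]
Since $S$ commutes with $S^2$, we have $\nu(X')=\nu(X)$.

The next formula is well known \cite{SY}; the proof is that of
\cite[Proposition~3.3]{EMS}.

\begin{lemma}\label{charge}
If $K$ is a simple current with $\nu(K)=1$ and $X\in\Irr(W)$, then
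\[
S_{K,X}/S_{W,X}=\e\big(\rho(K)+\rho(X)-\rho(K\boxtimes X)\big).
\]
\end{lemma}

\begin{proof}
By $S=TSTST$ and \eqref{verlinde},
\[
\frac{S_{K,X}}{T_KT_X}=\sum_YS_{K,Y}S_{X,Y}T_Y
=\sum_YS_{W,Y}S_{K\boxtimes X,Y}T_Y
=\frac{S_{W,K\boxtimes X}}{T_WT_{K\boxtimes X}},
\]
and $S_{W,K\boxtimes X}=\nu(K)S_{W,X}=S_{W,X}$.
\end{proof}

\subsection{Lattice VOAs and their orbifold models}\label{Sect2.2}

Let $L$ be a positive definite even lattice, $V=V_L$ and $a=|L^\circ/L|$. The
VOA $V$ is strongly rational, and its irreducible modules are the $a$ summands of
\[
V_{L^\circ}=\bigoplus_{L+\lambda\in L^\circ/L}V_{L+\lambda}
\]
\cite{Dong93, DL93}. The weights of $V_{L^\circ}$ are nonnegative, and its
weight zero subspace is $\C\1$. Every entry in the vacuum row of the $S$-matrix
of $V$ equals $a^{-1/2}$ (see \cite[Proposition~3.2]{EMS}). That is, for $v\in V$
of weight $n$ in Zhu's second grading,
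\begin{equation}\label{vacuumrow}
Z_V(v,-1/\tau)=\tau^na^{-1/2}Z_{V_{L^\circ}}(v,\tau).
\end{equation}

Let $g$ be an automorphism of $V$ of prime order $p$, and put $W=V^{\la g\ra}$
and $\xi=\e(1/p)$. From now on, $\boxtimes$, $S$ and $\nu$ refer to $W$. The
automorphism $g$ permutes $\Irr(V)$ by $M\mapsto M\circ g$, where
$Y_{M\circ g}(v,z)=Y_M(gv,z)$. Let $f$ be the number of its fixed points. The
\emph{quantum dimension} of a $g$-twisted $V$-module $M$ is
\[
\qdim_VM=\lim_{y\to0^+}Z_M(\sqrt{-1}y)/Z_V(\sqrt{-1}y),
\]
provided that the limit exists.

\begin{theorem}\label{restriction}
With this notation, the following hold.
\begin{enumerate}
\item {\rm (\cite{Miyamoto, CM, McRae})} $W$ is strongly rational.
\item {\rm (\cite{DM}, \cite[Theorem~3.1]{CKLR})} The eigenspace
$J=\{v\in V\mid gv=\xi v\}$ is a simple current of $W$, and its $j$-th fusion
power $J^j$ is the $\xi^j$-eigenspace. Thus $J^p=W$ and
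$V=\bigoplus_{j=0}^{p-1}J^j$.
\item {\rm (\cite{DM}, \cite[Theorem~2]{MT})} A module $M\in\Irr(V)$ is a direct
sum of $p$ inequivalent irreducible $W$-modules if $M\circ g\cong M$, and is
irreducible over $W$ otherwise. Modules in the same $\la g\ra$-orbit are
isomorphic over $W$, and modules in different orbits have no common constituent.
An irreducible $g$-twisted $V$-module is a direct sum of $p$ irreducible
$W$-modules.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Jaction}
Let $M$ be an irreducible untwisted or $g$-twisted $V$-module, and $X$ an
irreducible $W$-submodule. Then $J\boxtimes X$ occurs in $M$. In the twisted
case, $\rho(J\boxtimes X)-\rho(X)\notin\Z$.
\end{lemma}

\begin{proof}
By weak associativity, the vectors $v\in V$ with $Y_M(v,z)X=0$ form a
$V$-submodule of $V$. It does not contain $\1$, so it is zero. Hence $Y_M$
restricts to a nonzero $W$-intertwining operator on $J\otimes X$, whose image is
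a copy of the irreducible module $J\boxtimes X$. In the twisted case, the modes
of vectors of $J$ change weights by nonintegers.
\end{proof}

\section{Orbifold models of prime order and quantum dimensions}\label{Sect3}

We keep the notation of Section~\ref{Sect2.2} and compute $\nu$ on all of
$\Irr(W)$.

\subsection{Constituents of untwisted modules}\label{Sect3.1}

For $Y\in\Irr(W)$, set
\[
m(Y)=[V_{L^\circ}:Y],\qquad \chi(Y)=S_{J,Y}/S_{W,Y}.
\]
By Theorem~\ref{restriction}~(3), $m(Y)$ is $0$, $1$ or $p$. Exactly $pf$ modules
have $m(Y)=1$, and the $J^j$ are among them. The modules with $m(Y)=p$ are the
irreducible $V$-modules moved by $g$; they satisfy $J\boxtimes Y=Y$ by
Lemma~\ref{Jaction}.

By \eqref{verlinde}, $S_{J\boxtimes X,Y}=\chi(Y)S_{X,Y}$, and so $\chi(Y)^p=1$.
Summing over the powers of $J$, we get
\begin{equation}\label{average}
S_{V\boxtimes X,Y}=
\begin{cases}
pS_{X,Y}&\text{if }\chi(Y)=1,\\
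0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{untwisted}
We have $\chi(Y)=1$ if and only if $m(Y)>0$, and in that case $\nu(Y)=m(Y)$.
Moreover, $S_{W,W}=1/(p\sqrt a)$.
\end{lemma}

\begin{proof}
Restrict \eqref{vacuumrow} to $v\in W$. The linear independence of the trace
functions gives $S_{V,Y}=m(Y)/\sqrt a$. Now compare with \eqref{average} for
$X=W$, and use $m(W)=1$.
\end{proof}

\begin{lemma}\label{limit}
For every $X\in\Irr(W)$,
\[
\nu(X)=\lim_{y\to0^+}\frac{Z_{V\boxtimes X}(\sqrt{-1}y)}{Z_V(\sqrt{-1}y)}>0.
\]
The module $X$ is a simple current if and only if $\nu(X)=1$, and then
$X\boxtimes X'=W$.
\end{lemma}

\begin{proof}
By \eqref{average} and Lemma~\ref{untwisted},
\[
Z_{V\boxtimes X}(\sqrt{-1}y)=p\sum_{m(Y)>0}S_{X,Y}Z_Y(\sqrt{-1}/y).
\]
Each $Y\ne W$ in this sum lies in $V_{L^\circ}$ and so has $\rho(Y)>0$. Thus the
right side is asymptotic to $pS_{X,W}Z_W(\sqrt{-1}/y)$ as $y\to0^+$. Dividing by
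the same expression for $X=W$ gives the limit. It is nonnegative because
characters are positive on the imaginary axis, and nonzero because
$S_{X,W}\ne0$.

A simple current has finite order, so $\nu$ takes it to a positive root of
unity, that is, to $1$. Conversely, let $\nu(X)=1$. Then $X\boxtimes X'$ contains
$W$ and $\nu(X\boxtimes X')=1$, so $X\boxtimes X'=W$ by positivity. Fusion with
$X$ and fusion with $X'$ are then mutually inverse matrices of nonnegative
integers, hence permutation matrices.
\end{proof}

\subsection{The remaining irreducible modules}\label{Sect3.2}

Since $\nu(J^j)=1$ and $\rho(J^j)\in\Z$, Lemma~\ref{charge} gives
\begin{equation}\label{weights}
\chi(X)^j=\e\big(\rho(X)-\rho(J^j\boxtimes X)\big).
\end{equation}
In particular, if $\chi(X)\neq1$, then the $p$ summands $J^j\boxtimes X$ of
$V\boxtimes X$ are pairwise inequivalent.

\begin{proposition}\label{key}
If $X\in\Irr(W)$ and $\chi(X)\neq1$, then $\nu(X)^2=a/f$.
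\end{proposition}

\begin{proof}
By \eqref{orth}, \eqref{average} and Lemma~\ref{untwisted},
\[
1=[V\boxtimes X:X]=p\sum_{m(Y)>0}S_{X,Y}S_{X,Y'}.
\]
If $m(Y)=p$, then $S_{Y,X}=S_{J\boxtimes Y,X}=\chi(X)S_{Y,X}$, so $S_{X,Y}=0$.
If $m(Y)=1$, then $Y\boxtimes Y'=W$ by Lemmas~\ref{untwisted} and~\ref{limit},
so $S_{X,Y}S_{X,Y'}=S_{X,W}^2$ by \eqref{verlinde}. There are $pf$ terms of the
second kind. Therefore
\[
1=p^2fS_{X,W}^2=p^2fS_{W,W}^2\,\nu(X)^2=\frac fa\,\nu(X)^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{general}
Let $L$ be a positive definite even lattice, and $g$ an automorphism of $V_L$ of
prime order which fixes $f$ of the $a$ irreducible $V_L$-modules.
\begin{enumerate}
\item Every irreducible $g$-twisted $V_L$-module has quantum dimension
$\sqrt{a/f}$.
\item $V_L^{\la g\ra}$ has group-like fusion if and only if $f=a$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ be an irreducible $W$-submodule of an irreducible $g$-twisted module
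$M$. By Lemma~\ref{Jaction} and \eqref{weights}, $\chi(X)\ne1$ and $M$ contains
the $p$ inequivalent modules $J^j\boxtimes X$. As $M$ has only $p$ constituents,
$M\cong V\boxtimes X$ over $W$. Apply Lemma~\ref{limit} and
Proposition~\ref{key}.

(2) If $f<a$, then some $Y$ has $\nu(Y)=m(Y)=p$. If $f=a$, then $\nu=1$ on
$\Irr(W)$ by Lemma~\ref{untwisted} and Proposition~\ref{key}. The assertion now
follows from Lemma~\ref{limit}.
\end{proof}

\begin{remark}
The argument also gives the criterion of \cite{Lam} for any finite order $n$.
Theorem~\ref{restriction} holds with $n$ in place of $p$, except that a
$V$-module in an orbit of length $t$ has $n/t$ inequivalent constituents $Y$,
each with $m(Y)=t$. Lemmas~\ref{untwisted} and~\ref{limit} are unchanged, and
they show that $f=a$ is necessary. If $t>1$, then $J^j\boxtimes Y=Y$ for some
$0<j<n$, so the proof of Proposition~\ref{key} applies to any $X$ for which
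$\chi(X)$ has order $n$. Such an $X$ exists: the $n$ rows
$(\chi(Y)^jS_{W,Y})_Y$ of $S$ are independent, so $\chi$ takes $n$ values. Now
let $f=a$. Then $X$ is a simple current, and
$\chi(X\boxtimes U)=\chi(X)\chi(U)$ for $U\in\Irr(W)$ by \eqref{verlinde}. Fusion
with a suitable power of $X$ takes $U$ to a module with $\chi=1$, which is a
simple current. Hence so is $U$.
\end{remark}

\section{Orbifold models associated with $\sqrt2A_{p-1}$}\label{Sect4}

\subsection{Codes and the criterion for group-like fusion}\label{Sect4.1}

We recall the setting of \cite{ALY}. Let $p$ be an odd prime, $d$ a positive
integer and $N=\sqrt2A_{p-1}$. The group $N^\circ/N$ has order $2^{p-1}p$, so it
is the product of
\[
k=\tfrac12N/N\cong\Z_2^{p-1}\qquad\text{and}\qquad
l=\sqrt2A_{p-1}^\circ/N\cong\Z_p.
\]
The inner product induces a nondegenerate $\Q/\Z$-valued form on
$(N^\circ)^d/N^d=k^d\times l^d$. The two factors have coprime orders and are
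therefore orthogonal. For subgroups $\cC\subset k^d$ and $\cD\subset l^d$, let
$\cC^\perp\subset k^d$ and $\cD^\perp\subset l^d$ be their annihilators, and let
$L_{\cC\times\cD}$ be the preimage of $\cC\times\cD$ in $(N^\circ)^d$. Its dual
lattice is $L_{\cC^\perp\times\cD^\perp}$. A code is \emph{even} if its preimage
is an even lattice. If $\cC$ and $\cD$ are even, then so is $L_{\cC\times\cD}$,
by orthogonality.

Let $\sigma$ be the Coxeter element $(1\,2\,\cdots\,p)$ of the Weyl group of
$A_{p-1}$, acting diagonally on $(N^\circ)^d$. It satisfies
$1+\sigma+\cdots+\sigma^{p-1}=0$. It acts trivially on $l^d$, since a Weyl group
acts trivially on the weight lattice modulo the root lattice. A \emph{lift} of
$\sigma$ to a lattice VOA is an automorphism which acts as $\sigma$ on the
Heisenberg generators and maps each $e^\alpha$ to a multiple of
$e^{\sigma\alpha}$.

We can now prove \cite[Theorems~5.3 and~5.4]{ALY}.

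\begin{theorem}\label{main}
Let $\cC\subset k^d$ and $\cD\subset l^d$ be even codes, with $\cC$ invariant
under $\sigma$. Put $L=L_{\cC\times\cD}$, and let $\hs$ be a lift of $\sigma$ to
$V_L$ of order $p$.
\begin{enumerate}
\item For $1\le s\le p-1$, every irreducible $\hs^s$-twisted $V_L$-module $M$
has a quantum dimension, and $(\qdim_{V_L}M)^2=|\cC^\perp/\cC|$.
\item $V_L^{\la\hs\ra}$ has group-like fusion if and only if $\cC=\cC^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing Heisenberg weights shows that
$V_{L+\lambda}\circ\hs\cong V_{L+\sigma^{-1}\lambda}$. Since
$\la\hs^s\ra=\la\hs\ra$, the number $f$ for $g=\hs^s$ is the number of fixed
points of $\sigma$ in
\[
L^\circ/L=\cC^\perp/\cC\times\cD^\perp/\cD.
\]
The second factor is fixed pointwise. A fixed element $x$ of the first factor
satisfies $2x=0$ and $px=(1+\sigma+\cdots+\sigma^{p-1})x=0$, so $x=0$. Thus
$a/f=|\cC^\perp/\cC|$, and Theorem~\ref{general} applies.
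\end{proof}

\subsection{The fusion group}\label{Sect4.2}

The supplementary result \cite[Theorem~5.5]{ALY} needs no twisted modules
either. As in \cite{ALY}, the point is that all conformal weights lie in
$\frac1p\Z$.

\begin{theorem}
In Theorem~\ref{main}, let $\cC=\cC^\perp$ and $|\cD|=p^r$. If $p=3$, assume
also that $3\mid d$. Then the fusion group of $V_L^{\la\hs\ra}$ is elementary
abelian of order $p^{d-2r+2}$.
\end{theorem}

\begin{proof}
Take $g=\hs$. Here $a=|\cD^\perp/\cD|=p^{d-2r}$, and $S_{W,X}=1/(p\sqrt a)$ for
all $X\in\Irr(W)$. So \eqref{orth} with $U=X=W$ gives $|\Irr(W)|=p^2a$.

We claim that $p\rho(X)\in\Z$ for all $X$. If $\chi(X)=1$, then
$\rho(X)\in\la\lambda,\lambda\ra/2+\Z$ for some $\lambda\in L^\circ$. Since
$p\lambda\in L$, both $2p\rho(X)$ and $p^2\rho(X)$ are integers, and the claim
follows. Next let $1\le s\le p-1$. The isometry $\sigma^s$ has characteristic
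polynomial $\big((x^p-1)/(x-1)\big)^d$ and fixes no nonzero vector of $L$. Only
the Heisenberg subVOA contributes to the trace of $\hs^s$, so
\[
\sum_{j=0}^{p-1}\xi^{sj}Z_{J^j}(\tau)=\tr_V\hs^sq^{L_0-c/24}
=\frac{\eta(\tau)^d}{\eta(p\tau)^d},
\]
where $\eta$ is the Dedekind eta function and $c=d(p-1)$. Replacing $\tau$ by
$-1/\tau$ gives
\[
\frac1{\sqrt a}\sum_{\chi(X)=\xi^{-s}}Z_X(\tau)
=p^{d/2}\frac{\eta(\tau)^d}{\eta(\tau/p)^d}
\in q^{d(p-1)/(24p)}\,\C[[q^{1/p}]].
\]
There is no cancellation on the left, so each $X$ in the sum has
$p\rho(X)\in d(p^2-1)/24+\Z$. Our hypothesis ensures that $24\mid d(p^2-1)$,
which proves the claim.

By Lemma~\ref{charge}, $(S_{K,X}/S_{W,X})^p=1$ for all $K,X\in\Irr(W)$. Hence the
rows of $S$ indexed by $K^{\boxtimes p}$ and $W$ agree. As $S$ is invertible,
$K^{\boxtimes p}=W$.
\end{proof}

\end{document}
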